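\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\def\demo{\noindent{\bf Proof. }}
\def\QED{\hfill$\Box$}
\newcommand{\lar}{\longrightarrow}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\chara}{\operatorname{char}}

\begin{document}

\title{\LARGE\sc On Minimal Resultant Systems in Equal Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent How many equations are needed to express that $s$ binary
forms have a common zero? Lyubeznik proved a lower bound in 1995
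under a hypothesis that excludes forms of equal degree. We remove the
hypothesis whenever the largest degree is a prime power invertible in
the ground field. The obstruction is a torsion class that comes from
the braid group. For $s$ forms of such a degree $d$, the least number
of equations is exactly $(s-2)(d+1)+1$. For arbitrary $d$, in
characteristic different from $2$, we determine this number up to an
error that is independent of $s$ and at most $\log_2 d$.
\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field, let $R=k[x,y]$, and fix
integers $s\geq 3$ and $1\leq d_1\leq\cdots\leq d_s$. In the affine
space
\[ V=R_{d_1}\oplus\cdots\oplus R_{d_s},\qquad
D=\dim V=\sum_{i=1}^s(d_i+1),\]
the systems $\ff=(f_1,\ldots,f_s)$ with a common zero in $\pp^1$ form
a closed subvariety $Z$. We write $U=V\setminus Z$. A {\em resultant
system} is a set of polynomials on $V$ whose zero set is $Z$. The
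least size of such a set, that is, the arithmetic rank of $Z$, will be
denoted by $\rho$. The problem is to find $\rho$, and the number to
compare it with is
\[ N=1+\sum_{i=1}^{s-2}(d_i+1).\]

Three lines of earlier work bear on this problem.

\begin{itemize}
\item[{\rm (i)}] Lyubeznik (\cite{Lyu}) proved that $\rho\geq N$
{\em provided that $d_{s-2}\neq d_s$}, and he constructed systems of
size $N$ for $s=3$. His lower bound says nothing about the basic case
$d_1=\cdots=d_s=d$, in which $U$ is the cone over the space of
morphisms $\pp^1\to\pp^{s-1}$ of degree $d$. Here $N=(s-2)(d+1)+1$.
Freezing one of the forms gives only $\rho\geq (s-2)d+1$, which is
$s-2$ less than $N$.

\item[{\rm (ii)}] For linear forms $Z$ is a determinantal variety,
and $\rho=2s-3=N$ by the theorem of Bruns and Schw\"anzl (\cite{BS}).

\item[{\rm (iii)}] In equal degrees, Encarnaci\'on (\cite{Enc}) found
systems of size $O(s^2d)$. Do\u{g}an, Tsigaridas and Zafeirakopoulos
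(\cite{DTZ}) recently lowered this to $s(d+1)-3$ in characteristic
zero, and their paper reviews the history of the subject. Generators
for the prime ideal of $Z$ are given in \cite{CMSS}.
\end{itemize}

Our main result concerns the case left out in (i).

\begin{Theorem}\label{main}
Suppose that $d_{s-2}=d_{s-1}=d_s=d$, where $d$ is a power of a prime
$p\neq\chara k$. Then every resultant system has at least $N$ members.
\end{Theorem}

In equal degrees the bound is attained, and the argument gives
information for every $d$. Let $\alpha(d)$ be the number of ones in
the binary expansion of $d$.

\begin{Theorem}\label{equal}
Suppose that $d_1=\cdots=d_s=d$.
\begin{itemize}
\item[{\rm (a)}] If $d$ is a power of a prime $p\neq \chara k$, then
$\rho=(s-2)(d+1)+1$.
\item[{\rm (b)}] If $\chara k\neq 2$, then for every $d$
\[ N-\min\{s-2,\ \alpha(d)-1\}\ \leq\ \rho\ \leq\ N.\]
\end{itemize}
\end{Theorem}

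We do not determine $\rho$ exactly when $d$ is not a prime power, or
when it is a power of the characteristic. In those degrees the class
used to prove Theorem~\ref{main} does not exist
(Remark~\ref{limit}).

\medskip

The paper is arranged as follows. Section~\ref{prelim} gathers what we
need on affine covers and braid groups. Bounding the number of
equations through the cohomology of the complement is the method of
\cite{BS} and \cite{Lyu}; torsion classes were used in this way by
Barile (\cite{Bar}).

In Section~\ref{lower} we locate the first nonzero compactly supported
cohomology group of $U$ and prove the lower bounds. We also show that,
in characteristic zero, local cohomology falls short of $N$ by $s-2$
as soon as $d\geq 2$. Section~\ref{sharp} verifies that the bound is
sharp in equal degrees, by means of iterated Sylvester determinants.

\section{Preliminaries on affine covers and braid groups}\label{prelim}

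Throughout, $p$ is a prime different from $\chara k$. Cohomology of
varieties is \'etale cohomology, with coefficients in $\Fp$ unless
others are shown, and Tate twists are omitted. A general reference is
\cite{Milne}.

\subsection*{Affine covers}

\begin{Lemma}\label{artin}
Let $Y$ be a smooth variety of pure dimension $n$ which is a union of
$m$ affine open sets. Then $H^q_c(Y)=0$ for $q\leq n-m$. In
particular, if $H_c^q(U)\neq 0$ then $\rho\geq D-q+1$.
\end{Lemma}

\demo Artin's vanishing theorem (\cite[VI.7.2]{Milne}) and the
Mayer--Vietoris sequence give $H^i(Y)=0$ for $i\geq n+m$. Now apply
Poincar\'e duality. The last assertion holds because $U$ is a union of
$\rho$ principal open subsets of $V$. \QED

\medskip

The next statement is classical; see also \cite{DTZ}.

\begin{Lemma}\label{kron}
There are $(s-2)d_1+1$ polynomials on $V$ whose zero set is
$Z\cup\{f_1=0\}$. Hence $U\cap\{f_1\neq 0\}$ is a union of
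$(s-2)d_1+1$ affine open sets.
\end{Lemma}

\demo Let $e$ be a common multiple of the $d_i$, and take the
coefficients of the powers of $t$ in
\[ \Res\Big(f_1,\ \sum_{i=2}^s t^{i-2}f_i^{e/d_i}\Big).\]
This polynomial in $t$ has degree at most $(s-2)d_1$, and it is zero
if $f_1=0$. Otherwise it is a nonzero multiple of the product, over
the zeros $r$ of $f_1$, of the polynomials
$\sum_i t^{i-2}f_i(r)^{e/d_i}$. \QED

\subsection*{Braid groups}

Let $C_j$ be the variety of monic squarefree polynomials of degree
$j$ in one variable. Ordering the roots gives a Galois cover of $C_j$
with group $S_j$. We denote by $\sigma$ the rank one local system over
$\Fp$ attached to the sign character. Over $\mathbb C$, the variety
$C_j$ is a classifying space for the braid group $B_j$, and so
\begin{equation}\label{compare}
H^q(C_j,\sigma)\simeq H^q(B_j;\Fp^{\rm sgn}).
\end{equation}

The same holds over $k$. Indeed, the ordered configuration space of
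$\Aff^1$ is the complement of a relative normal crossings divisor in a
smooth proper scheme over $\mathbb Z$. Therefore specialization is an
$S_j$-equivariant isomorphism on its cohomology in every
characteristic other than $p$, and (\ref{compare}) follows from the
Hochschild--Serre spectral sequence (compare \cite[Section 7]{EVW}).

The following facts are due to Fuks (\cite{Fuks}), F.~Cohen
(\cite{Cohen}) and Vassiliev (\cite{Vas88}). An account is given in
\cite[Chapter I]{VasBook}.

\begin{Theorem}\label{braid}
Let $j\geq 1$.
\begin{itemize}
\item[{\rm (i)}] $H^q(B_j;M)=0$ for $q\geq j$ and every module $M$.
\item[{\rm (ii)}] $H^{j-1}(B_j;\Fp^{\rm sgn})\neq 0$ if and only if
$j=p^a$ for some $a\geq 0$.
\item[{\rm (iii)}] The dimension of $H^q(B_j;{\mathbb F}_2)$ is the
number of partitions of $j$ into $j-q$ powers of $2$.
\item[{\rm (iv)}] $H^*(B_j;{\mathbb Q}^{\rm sgn})=0$ for $j\geq 2$.
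\end{itemize}
\end{Theorem}

Prime powers enter in (ii) because that group is the quotient of $\Fp$
by the binomial coefficients $\binom{j}{i}$, $0<i<j$.

\begin{Definition}\rm
We set
\[\kappa_p(d)=d-\max\{q\ :\ H^q(B_d;\Fp^{\rm sgn})\neq 0\},\]
with $\kappa_p(d)=\infty$ if all these groups vanish.
\end{Definition}

Thus $\kappa_p(d)\geq 1$, with equality exactly when $d$ is a power of
$p$, and $\kappa_2(d)=\alpha(d)$. The local system $\sigma$ is
self-dual. By Poincar\'e duality, the first nonzero group
$H^q_c(C_j,\sigma)$, for $j\geq1$, lies in degree
\begin{equation}\label{first}
q=j+\kappa_p(j)\geq j+1.
\end{equation}

\section{Torsion classes on systems without common zeros}\label{lower}

In this section $d_1=\cdots=d_s=d$, except in the proof of
Theorem~\ref{main}. We abbreviate $\kappa=\kappa_p(d)$.

\subsection{Systems with fixed leading coefficients}

Let $P\subset V$ be the affine subspace on which the coefficients of
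$x^d$ are $(1,0,\ldots,0)$, and put $F=P\cap U$. Setting $y=1$, we
view a point of $P\simeq\Aff^{sd}$ as a monic polynomial $f_1$ of
degree $d$ together with polynomials $f_2,\ldots,f_s$ of degree less
than $d$.

Over $\mathbb C$, the variety $F$ is the space of based rational maps
studied by Segal (\cite{Segal}), and its homology was computed in
\cite{CCMM} and \cite{VasBook}. We need only one end of that
computation, but over any field. The proof below is a sheaf-theoretic
form of Vassiliev's simplicial resolution.

\begin{Proposition}\label{ss}
There is a spectral sequence
\[ E_1^{j,q}=H_c^{\,q-2s(d-j)}(C_j,\sigma)\ \Longrightarrow\
H_c^{j+q}(F),\qquad 0\leq j\leq d,\]
where $C_0$ is a point.
\end{Proposition}

\demo Let
\[ W=\{(r,\ff)\in\Aff^1\times P\ :\ f_1(r)=\cdots=f_s(r)=0\}.\]
The projection $\nu:W\to P$ is finite because $f_1$ is monic. The
stalk of ${\mathcal A}=\nu_*\Fp$ at $\ff$ has a basis indexed by the
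distinct common roots of $\ff$. Exterior multiplication by the section
$1$ of $\mathcal A$ defines a complex
\[ \Fp\lar{\mathcal A}\lar \textstyle\bigwedge^2{\mathcal A}\lar\cdots\lar
\bigwedge^d{\mathcal A}\lar 0 .\]
At a point of $F$ its stalk is $\Fp$, placed in degree $0$. At any
other point its stalk is the Koszul complex of a nonzero vector, which
is exact. So the complex resolves the extension by zero of the
constant sheaf on $F$. This gives a spectral sequence with
$E_1^{j,q}=H^q_c(P,\bigwedge^j{\mathcal A})$ that converges to
$H_c^{j+q}(F)$.

To identify its terms, put
\[ X_j=\{(h,\ff)\in C_j\times P\ :\ h \mbox{ divides every } f_i\}.\]
Division by $h$ shows that $X_j\simeq C_j\times\Aff^{s(d-j)}$. The
projection $\pi:X_j\to P$ is quasi-finite and separated, so $\pi_!$ is
exact.

Let $T_j$ be the open subset of the $j$-fold fiber product of $W$ over
$P$ on which the $j$ roots are distinct, and let $\mu:T_j\to P$ be the
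projection. Then $T_j\to X_j$ is the $S_j$-cover that orders the roots
of $h$. Hence the sign coinvariants of $\mu_!\Fp$ form the sheaf
$\pi_!\sigma$. The direct image of $\Fp$ from the whole fiber product
is ${\mathcal A}^{\otimes j}$, so there are maps
\[ \mu_!\Fp\hookrightarrow{\mathcal A}^{\otimes j}\lar
\textstyle\bigwedge^j{\mathcal A}.\]
On stalks, the composite sends an ordered tuple of distinct common
roots to their exterior product. It therefore induces an isomorphism
$\pi_!\sigma\simeq\bigwedge^j{\mathcal A}$. Consequently
\[ H^q_c(P,\textstyle\bigwedge^j{\mathcal A})=H^q_c(X_j,\sigma)
=H_c^{\,q-2s(d-j)}(C_j,\sigma),\]
as required. \QED

\begin{Corollary}\label{fiber}
If $\kappa\leq 2s-2$, the first nonzero group $H^q_c(F)$ lies in
degree $2d+\kappa$. If $\kappa>2s-2$, then $H_c^q(F)=0$ for
$q<2d+2s-2$.
\end{Corollary}

\demo By (\ref{first}), for $1\leq j\leq d$ the $j$-th column vanishes
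in total degrees less than
\[ j+2s(d-j)+(j+1)=2d+1+(2s-2)(d-j).\]
The column $j=0$ lies in total degree $2sd=2d+(2s-2)d$. Thus all
columns with $j<d$ vanish in total degrees less than $2d+2s-2$.

The last column begins in total degree $2d+\kappa$, and no
differential leaves it. A differential that reaches its first term
starts in total degree $2d+\kappa-1$, in a column with $j<d$. When
$\kappa\leq 2s-2$ this source is zero, so the first term survives.
Both assertions follow. \QED

\subsection{The lower bounds}

\begin{Proposition}\label{total}
If $\kappa\leq 2s-2$, the first nonzero group $H^q_c(U)$ lies in
degree $2d+\kappa+1$. For arbitrary $d$, one has
$H_c^{2d+2}(U)\neq 0$ if and only if $d$ is a power of $p$.
\end{Proposition}

\demo A system in $U$ does not vanish at $(1:0)$. Its coefficients of
$x^d$ therefore define a map
\[ \varepsilon:U\lar \Aff^s\setminus\{0\},\]
whose fiber over $(1,0,\ldots,0)$ is $F$. Since the degrees are equal,
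${\rm GL}_s$ acts on $U$ by linear combinations of the $f_i$, and
$\varepsilon$ is equivariant. The orbit map
${\rm GL}_s\to\Aff^s\setminus\{0\}$ has sections locally in the
Zariski topology, so $\varepsilon$ is Zariski locally trivial. The
sheaves $R^b\varepsilon_!\Fp$ are then Zariski locally constant on an
irreducible base, hence constant. The Leray spectral sequence reads
\[ E_2^{a,b}=H^a_c(\Aff^s\setminus\{0\})\otimes H^b_c(F)\
\Longrightarrow\ H_c^{a+b}(U).\]
The first factor is $\Fp$ for $a=1$ and $a=2s$, and is zero otherwise.
So the cohomology of $U$ begins exactly one degree above that of $F$.
It remains to apply Corollary~\ref{fiber}, recalling that $\kappa=1$
precisely when $d$ is a power of $p$. \QED

\begin{Theorem}\label{bound}
For $s\geq 3$ forms of degree $d$ and every prime $p\neq\chara k$,
\[ \rho\ \geq\ N-\min\{s-2,\ \kappa_p(d)-1\}.\]
\end{Theorem}

\demo Suppose first that $\kappa\leq s-1$. Proposition~\ref{total} and
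Lemma~\ref{artin} give
\[\rho\geq s(d+1)-(2d+\kappa+1)+1=N-(\kappa-1).\]

It remains to show that $\rho\geq N-(s-2)$ in all cases. Restrict a
resultant system to the affine subspace of $P$ on which $f_1$ is a
fixed squarefree polynomial. Evaluation of $f_2,\ldots,f_s$ at the
roots of $f_1$ identifies the intersection of this subspace with $U$
with $(\Aff^{s-1}\setminus\{0\})^d$. That variety has dimension
$(s-1)d$, and its group $H_c^d$ is nonzero. Lemma~\ref{artin} yields
$\rho\geq(s-2)d+1=N-(s-2)$. \QED

\bigskip

\noindent{\bf Proof of Theorem~\ref{main}.} The degrees
$d_1,\ldots,d_{s-3}$ may now be smaller than $d$. Since
$D=N+2d+1$, by Lemma~\ref{artin} it suffices to prove that
$H_c^{2d+2}(U)\neq0$. We use induction on $s$. The case $s=3$ is
contained in Proposition~\ref{total}.

Let $s\geq 4$, and put $U'=U\cap\{f_1=0\}$ and $U_1=U\setminus U'$.
The closed set $U'$ is the variety of systems of degrees
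$d_2,\ldots,d_s$ without common zeros, so $H_c^{2d+2}(U')\neq 0$ by
induction. By Lemmas~\ref{artin} and \ref{kron}, the group
$H_c^q(U_1)$ vanishes for $q\leq D-(s-2)d_1-1$. Since
$D\geq 2(d+1)+(s-2)(d_1+1)$, we have
\[ D-(s-2)d_1-1\ \geq\ 2d+s-1\ \geq\ 2d+3.\]
The exact sequence
\[ H_c^{2d+2}(U)\lar H_c^{2d+2}(U')\lar H_c^{2d+3}(U_1)=0\]
completes the induction. \QED

\subsection{Comparison with local cohomology}

Let $A$ be the coordinate ring of $V$ and $I$ the ideal of $Z$. If
$H^i_I(A)\neq0$ then $\rho\geq i$. In characteristic zero this test
gives the exact value of $\rho$ for linear forms. It cannot yield
Theorem~\ref{main} in any higher degree.

\begin{Proposition}\label{lcd}
Let $\chara k=0$ and $d_1=\cdots=d_s=d\geq2$. The largest $i$ with
$H^i_I(A)\neq 0$ is $(s-2)d+1$.
\end{Proposition}

\demo Since $Z$ is defined over $\mathbb Q$, we may take
$k=\mathbb C$. Put $m=(s-2)d+1$. By Lemma~\ref{kron} and symmetry, $Z$
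is defined by $m$ equations near any $\ff\neq0$. Hence all the modules
$H^i_I(A)$ with $i>m$ are supported at the origin. In this situation
\cite[Theorem 3.1]{LSW} says that, for $i>m$, the module $H^i_I(A)$ is
a direct sum of $\dim H^{D+i-1}(U;\mathbb Q)$ copies of the injective
hull of the residue field at the origin.

The two spectral sequences above are also valid for singular
cohomology with rational coefficients. By Theorem~\ref{braid}(iv),
only the columns $j=0,1$ of the first one remain. They lie in total
degrees $2sd$ and $2sd-2s+3$. By duality $H^q(F;\mathbb Q)=0$ for
$q>2s-3$, and so $H^q(U;\mathbb Q)=0$ for $q>4s-4$. For $i>m$ we have
$D+i-1\geq 5s-3$, whence $H_I^i(A)=0$.

If $H^m_I(A)$ were also zero, then $H^m_I(M)$ would vanish for every
$A$-module $M$. But $U$ contains $(\Aff^{s-1}\setminus\{0\})^d$ as a
closed subvariety, and by the K\"unneth formula the structure sheaf of
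that variety has nonzero cohomology in degree $(s-2)d=m-1$. \QED

\section{Sylvester determinants and sharpness}\label{sharp}

We assume again that $d_1=\cdots=d_s=d$, and show that $N$ equations
suffice. We cut $U$ into pieces that are arranged in $N$ levels, and
add up equations belonging to the same level. This device goes back to
Schmitt and Vogel (\cite{SV}); see also \cite{BS} and the affine
stratifications of \cite{RV}.

\subsection{Homogeneous subresultants}

Let $G\in R_m$ and $H\in R_n$, let $0\leq g<\min\{m,n\}$, and put
$e=m+n-2g$. For $z=(z_1,z_2)$ write $\ell_z=z_2x-z_1y$. We define
$S_g(G,H)(z)$ to be the determinant, in the monomial bases, of the map
\[ R_{n-g-1}\oplus R_{m-g-1}\oplus R_{g-1}\lar R_{m+n-g-1},\qquad
(u,v,w)\mapsto uG+vH+w\,\ell_z^{\,e}.\]
It is a binary form of degree $ge$ in $z$, which we regard as an
element of $R_{ge}$. Its coefficients are polynomials in those of $G$
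and $H$, and it is zero if $G=0$.

\begin{Lemma}\label{subres}
If $G=ha$ and $H=hb$ with $0\neq h\in R_g$, then
$S_g(G,H)=\pm\Res(a,b)\,h^e$.
\end{Lemma}

\demo The map factors as
\[ (u,v,w)\mapsto(ua+vb,\ w)\in R_{e-1}\oplus R_{g-1},\qquad
(c,w)\mapsto ch+w\,\ell_z^{\,e}.\]
The two determinants are $\pm\Res(a,b)$ and
$\pm\Res(h,\ell_z^{\,e})=\pm h(z)^e$. \QED

\subsection{Types and levels}

A {\em type} is a sequence $\tau=(i;\,g_i,\ldots,g_s)$ with
$1\leq i\leq s-1$ and $d=g_i\geq g_{i+1}\geq\cdots\geq g_s=0$. Every
$\ff\in U$ has a type: $f_i$ is its first nonzero member, and
$g_j=\deg\gcd(f_i,\ldots,f_j)$. The {\em level} of $\tau$ is
\[ \lambda(\tau)=(i-1)(d+1)+\sum_{j>i}g_j .\]
It satisfies $0\leq\lambda(\tau)\leq(i-1)(d+1)+(s-1-i)d\leq N-1$.

Let $V_\tau\subset V$ be the set of all $\ff$ such that
$f_1=\cdots=f_{i-1}=0$ and, for each $j\geq i$, the forms
$f_i,\ldots,f_j$ are multiples of one nonzero form of degree $g_j$.
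This set is closed, because the spaces $\pp(R_{g_j})$ are complete. It
contains all systems of type $\tau$.

\begin{Lemma}\label{levels}
Let $\tau$ be a type.
\begin{itemize}
\item[{\rm (i)}] If $\ff\in V_\tau\cap U$ has type $\tau'\neq\tau$,
then $\lambda(\tau')>\lambda(\tau)$.
\item[{\rm (ii)}] There is a polynomial $\Phi_\tau$ on $V$ such that,
for $\ff\in V_\tau$, one has $\Phi_\tau(\ff)\neq 0$ if and only if
$\ff$ lies in $U$ and has type $\tau$.
\end{itemize}
\end{Lemma}

\demo (i) Write $\tau'=(i';\,g'_{i'},\ldots,g'_s)$. Then $i'\geq i$,
and $g'_j\geq g_j$ for $j\geq i'$. This settles the case $i'=i$. If
$i'>i$, then
\[ \lambda(\tau')-\lambda(\tau)\geq(i'-i)(d+1)-\sum_{j=i+1}^{i'}g_j
\geq i'-i>0.\]

(ii) We define integers $m_j\geq1$ and forms $H_j$ of degree $m_jg_j$,
whose coefficients are polynomials on $V$. Start with $m_i=1$ and
$H_i=f_i$. If $g_j=g_{j-1}$, keep $m_j=m_{j-1}$ and $H_j=H_{j-1}$. If
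$g_j<g_{j-1}$, write $m=m_{j-1}$ and put
\[ H_j=S_{mg_j}(H_{j-1},\,f_j^{\,m}),\qquad
m_j=m^2(g_{j-1}+d-2g_j).\]
The form $H_s$ has degree $0$, and we take $\Phi_\tau=H_s$. At any
point where some $H_j$ is zero, all later ones are zero too. In
particular $\Phi_\tau$ vanishes where $f_i=0$.

Now let $\ff\in V_\tau$ with $f_i\neq0$, and put
$h_j=\gcd(f_i,\ldots,f_j)$. Suppose inductively that
$\deg h_{j-1}=g_{j-1}$ and that $H_{j-1}$ is a nonzero scalar multiple
of $h_{j-1}^{m_{j-1}}$. If $g_j=g_{j-1}$, the same holds for $j$.
Otherwise choose a divisor $h$ of $h_j$ of degree $g_j$.
Lemma~\ref{subres} gives
\[ H_j=\pm\Res\big(H_{j-1}/h^m,\ (f_j/h)^m\big)\,h^{m_j}.\]
The resultant is nonzero exactly when $\deg h_j=g_j$. In that case
$H_j$ is a nonzero scalar multiple of $h_j^{m_j}$, and in the other
case $H_j=0$. Therefore $\Phi_\tau(\ff)\neq 0$ if and only if
$\deg h_j=g_j$ for all $j$. \QED

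\begin{Proposition}\label{upper}
For $s$ forms of degree $d$, one has $\rho\leq N$.
\end{Proposition}

\demo For each type $\tau$, let $Y_\tau$ be the union of $Z$ and of
all the sets $V_{\tau'}$ with $\tau'\neq\tau$ and
$\lambda(\tau')\geq\lambda(\tau)$. By Lemma~\ref{levels}(i), $Y_\tau$
contains no system of type $\tau$. So $\Phi_\tau$ vanishes on
$V_\tau\cap Y_\tau$, and by the Nullstellensatz a power of $\Phi_\tau$
lies in the sum of the ideals of $V_\tau$ and $Y_\tau$. Thus there is
a polynomial $\Psi_\tau$ which vanishes on $Y_\tau$ and agrees on
$V_\tau$ with a power of $\Phi_\tau$. Set
\[ G_l=\sum_{\lambda(\tau)=l}\Psi_\tau,\qquad 0\leq l\leq N-1.\]

All the $G_l$ vanish on $Z$. Let $\ff\in U$ have type $\tau$ and level
$l$. Then $\ff\in Y_{\tau'}$ for every other type $\tau'$ of level
$l$, and so $G_l(\ff)=\Psi_\tau(\ff)\neq0$. Hence the $G_l$ form a
resultant system. \QED

\bigskip

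\noindent{\bf Proof of Theorem~\ref{equal}.} Combine
Proposition~\ref{upper} with Theorem~\ref{bound}. For (a) use
$\kappa_p(d)=1$, and for (b) use $\kappa_2(d)=\alpha(d)$. \QED

\begin{Example}\rm
Ten complex binary forms of degree $8$ require exactly $73$ equations.
Local cohomology gives the lower bound $65$, and the systems of
\cite{DTZ} have $87$ members. For complex sextics, $\rho$ is $7s-14$
or $7s-13$ for each $s\geq3$.
\end{Example}

\begin{Remark}\label{limit}\rm
Suppose that $d$ is not a power of any prime $p\neq\chara k$. By
Proposition~\ref{total}, the groups $H_c^q(U)$ then vanish for
$q\leq 2d+2$ and all such $p$, so Lemma~\ref{artin} applied to $U$
cannot give $\rho\geq N$. We do not know whether $\rho=N$ in these
degrees. In characteristic zero, the first undecided case is that of
three sextics, for which $\rho$ is $7$ or $8$.
\end{Remark}

\end{document}
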